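\documentclass{lmcs}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools,booktabs,hyperref}

\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\RR}{\mathcal{R}}
\renewcommand{\SS}{\mathcal{S}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Var}{\mathcal{V}\mathsf{ar}}
\newcommand{\PosF}{\mathcal{P}\mathsf{os}_{\mathcal{F}}}
\newcommand{\capt}{\mathsf{cap}}
\newcommand{\from}{\leftarrow}
\newcommand{\lay}{\rightleftharpoons}
\newcommand{\pto}{\mathrel{\ooalign{\hfil$\shortparallel$\hfil\cr$\longrightarrow$\cr}}}
\newcommand{\pfrom}{\mathrel{\ooalign{\hfil$\shortparallel$\hfil\cr$\longleftarrow$\cr}}}

\begin{document}

\title{Parallel Closedness in Either Direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Huet's parallel closedness theorem asks that every critical pair
of a left-linear term rewrite system be closed by a parallel step from the
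inner reduct to the outer one. L\'evy asked whether the step may go in the
opposite direction, or in either direction (RTA open problem~13). We answer
his three questions positively for all systems whose left-hand sides do not
cross. This is a decidable condition, met by every left-normal system.
Nothing is assumed about termination, right-hand sides, or the positions of
closing steps. The result is proved for commutation and yields a
compositional confluence criterion. For systems with crossing left-hand
sides the problem remains open.
\end{abstract}

\maketitle

\section{Introduction}

Confluence of a terminating rewrite system follows from joinability of its
critical pairs. Without termination it matters how the pairs are joined. For
left-linear systems the basic result is Huet's parallel closedness
theorem~\cite{H80}. It has been extended by almost closedness~\cite{T88},
developments~\cite{vO97}, and parallel and simultaneous critical
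pairs~\cite{T81,G96,O98}. Shintani and Hirokawa~\cite{SH24} showed that the
criteria based on parallel steps are subsumed by rule labeling~\cite{ZFM15},
and made the latter compositional.

Huet's condition is asymmetric: the closing step must lead from the result of
the inner step to the result of the outer step. In 1991 L\'evy asked whether
this direction is essential~\cite[Problem~13]{DJK91}. Oyamaguchi and
Ohta~\cite{OO97,OO04} gave partial answers by restricting the positions of
the closing steps. Oyamaguchi and Hirokawa~\cite{OH14} gave another by
constraining the subsystem that closes the critical pairs.

In this paper the closing steps are left unrestricted. We show that a
left-linear system is confluent if each critical pair is closed by a parallel
step in one direction or the other, provided that no two left-hand sides
\emph{cross}. Roughly speaking, two left-hand sides cross when they overlap
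and each inspects a position that the other leaves open, as
$\m{f}(\m{a},y)$ and $\m{f}(x,\m{a})$ do. Left-normal
systems~\cite{OD77,K80}, in which no function symbol of a left-hand side
follows a variable, have no crossing. So L\'evy's problem is settled for this
class. We do not solve the problem in full, as our proof does not cover
crossing left-hand sides.

The usual proofs of closedness theorems close one peak of parallel steps at a
time. With reversed closing steps such a peak may need two parallel steps on
each side, and the induction breaks down. We work on whole conversions
instead. A conversion is divided into a fixed number of \emph{layers}, each
of which may contain steps of both directions. Forward steps travel to the
left end and backward steps to the right end. When two steps form a critical
peak, the closing steps take over the layer of the outer one, whichever
direction they have. This process always terminates. It can stop prematurely
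only if some steps wait for each other in a cycle, and a minimal such cycle
exhibits two crossing left-hand sides.

Section~\ref{sec:preliminaries} fixes notation. In Section~\ref{sec:closed}
we recall L\'evy's questions and state the main theorem. Its proof occupies
two sections: Section~\ref{sec:moves} describes the process, and
Section~\ref{sec:blocked} analyzes the conversions on which it stops. A
compositional criterion is derived in Section~\ref{sec:compositional}.
Section~\ref{sec:conclusion} discusses related work and the remaining case.

\section{Preliminaries}
\label{sec:preliminaries}

The reader is expected to know the basics of term rewriting~\cite{BN98}.

A position $p$ is \emph{above} $q$, and $q$ is \emph{below} $p$, if $p$ is a
prefix of $q$. This is written $p \leqslant q$ and includes equality; we say
\emph{strictly} to exclude it. Two positions are \emph{comparable} if one is
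above the other, and \emph{parallel} otherwise. The positions $p \cdot i$
with $i \geqslant 1$ are the \emph{children} of $p$. We say that $p$ is
\emph{to the left} of $q$ if $o \cdot i \leqslant p$ and
$o \cdot j \leqslant q$ for some position $o$ and numbers $i < j$. For a term
$t$ we write $t(p)$ for its symbol at $p$, $t|_p$ for its subterm at $p$,
$\PosF(t)$ for its set of function positions, and $|t|$ for its size.

A rule $\ell \to r$ has a non-variable left-hand side and satisfies
$\Var(r) \subseteq \Var(\ell)$. A term rewrite system (TRS) is a possibly
infinite set of rules. It is \emph{left-linear} if no variable occurs twice
in a left-hand side. A \emph{parallel step} $s \pto_\RR t$ contracts a
possibly empty set of $\RR$-redexes at pairwise parallel positions. TRSs
$\RR$ and $\SS$ \emph{commute} if
\(
{\from_\RR^* \cdot \to_\SS^*} \subseteq {\to_\SS^* \cdot \from_\RR^*}
\),
and $\RR$ is \emph{confluent} if it commutes with itself.

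\begin{defi}
Let $\ell_1 \to r_1$ and $\ell_2 \to r_2$ be rules renamed apart, let
$p \in \PosF(\ell_2)$, and let $\sigma$ be a most general unifier of $\ell_1$
and $\ell_2|_p$. If $p = \epsilon$, assume that the rules are not variants of
each other. Then
\[
t = (\ell_2\sigma)[r_1\sigma]_p \from \ell_2\sigma \to r_2\sigma = u
\]
is a \emph{critical peak} and $(t,u)$ is a \emph{critical pair}. The peak is
an \emph{overlay} if $p = \epsilon$. A \emph{critical peak of $(\RR,\SS)$} is
a peak $t \from_\RR s \to_\SS u$ such that it or its mirror image is a
critical peak. Thus either of its steps may be the outer one.
\end{defi}

\begin{lemC}[\cite{H80}]
\label{lem:cp}
Let $t \from_\RR s \to_\SS u$. Suppose that one step applies a rule
$\ell \to r$ at the root and the other takes place at a position in
$\PosF(\ell)$. Then $t = u$ or the peak is an instance of a critical peak of
$(\RR,\SS)$.
\end{lemC}

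Finite multisets of natural numbers are compared by the multiset order, which
is well-founded~\cite{DM79}. A multiset decreases when we remove at least one
element and add finitely many elements, each smaller than some removed one.

\section{Layer Closedness}
\label{sec:closed}

We begin with Huet's theorem and L\'evy's questions.

\begin{thmC}[\cite{H80}]
\label{thm:huet}
A left-linear TRS is confluent if $t \pto u$ holds for all its critical pairs
$(t,u)$.
\end{thmC}

L\'evy~\cite[Problem~13]{DJK91} asked whether the theorem remains true when
$t \pto u$ is replaced by one of the following conditions, where $\to^=$ is
the reflexive closure of $\to$:
\begin{align*}
\text{(L1)}\quad & u \pto t
&
\text{(L2)}\quad & u \to^= t
&
\text{(L3)}\quad & u \to^= t \text{ or } t \to^= u
\end{align*}
Oyamaguchi and Ohta~\cite{OO97} proved this for (L1) in the case that no
position of the step $u \pto t$ is longer than the position of the overlap.

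\begin{exa}
\label{ex:running}
The following left-linear TRS is neither terminating nor right-linear:
\begin{align*}
1\colon\;& \m{a} \to \m{m(e,e,a)}
&
4\colon\;& \m{f(b,g(a))} \to \m{f(c,g(e))}
&
6\colon\;& \m{g(d)} \to \m{g(m(d,d,a))}
\\
2\colon\;& \m{e} \to \m{a}
&
5\colon\;& \m{f}(\m{c},\m{g}(x)) \to \m{f}(\m{b},\m{g}(\m{m}(x,x,\m{a})))
&
7\colon\;& \m{h(a)} \to \m{h(m(e,e,e))}
\\
3\colon\;& \m{b} \to \m{c}
\end{align*}
It has four critical pairs $(t,u)$, and all of them satisfy (L2):
\begin{center}
\begin{tabular}{@{}llll@{}}
\toprule
overlap & $t$ & $u$ & step $u \to t$ \\
\midrule
$3$ in $4$ at $1$ & $\m{f(c,g(a))}$ & $\m{f(c,g(e))}$ & rule $2$ at $2 \cdot 1$ \\
$1$ in $4$ at $2 \cdot 1$ & $\m{f(b,g(m(e,e,a)))}$ & $\m{f(c,g(e))}$ & rule $5$ at $\epsilon$ \\
$6$ in $5$ at $2$ & $\m{f(c,g(m(d,d,a)))}$ & $\m{f(b,g(m(d,d,a)))}$ & rule $3$ at $1$ \\
$1$ in $7$ at $1$ & $\m{h(m(e,e,a))}$ & $\m{h(m(e,e,e))}$ & rule $2$ at $1 \cdot 3$ \\
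\bottomrule
\end{tabular}
\end{center}
The last pair has only one closing step, which lies strictly below the
overlap. So the result of Oyamaguchi and Ohta does not apply. Next consider
the peak
\[
\m{f(c,g(m(e,e,a)))} \pfrom \m{f(b,g(a))} \to \m{f(c,g(e))}
\]
The criteria of Toyama~\cite{T81} and Okui~\cite{O98} require that the left
term rewrites to a multi-step reduct of the right term. Such a reduct has no
$\m{m}$, or contains $\m{b}$ and exactly one $\m{m}$. However, no rule lowers
the number of $\m{m}$'s, and the only rule that creates $\m{b}$ raises it.
Hence both criteria fail, and so do the theorems of~\cite{H80,T88,vO97} on
parallel and development closedness, which they subsume (see~\cite{SH24}).
\end{exa}

Our closing condition lets each contracted redex choose its own direction.
Until the end of Section~\ref{sec:blocked} we fix two TRSs $\RR$ and $\SS$.

\begin{defi}
A \emph{layer} $s \lay t$ consists of a set $P$ of pairwise parallel
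positions outside of which $s$ and $t$ coincide, and of one \emph{step} at
each $p \in P$. The step is either
\begin{itemize}
\item
\emph{forward}: $s|_p = \ell\sigma$ and $t|_p = r\sigma$ for a rule
$\ell \to r$ of $\SS$, or
\item
\emph{backward}: $s|_p = r\sigma$ and $t|_p = \ell\sigma$ for a rule
$\ell \to r$ of $\RR$.
\end{itemize}
Position, direction, and rule are part of the step. We call $\ell\sigma$ its
\emph{redex} and $|r\sigma|$ its \emph{size}. Two steps are \emph{opposite}
if their directions differ.

The pair $(\RR,\SS)$ is \emph{layer closed} if every critical peak
$t \from_\RR s \to_\SS u$ of it satisfies $t \lay u$, or is an overlay with
$t \pto_\SS \cdot \pfrom_\RR u$.
\end{defi}

Layers include $\pto_\SS$ and $\pfrom_\RR$, and they are closed under
contexts and substitutions. We apply the words above, below, and comparable
to steps by referring to their positions. We shall often use that two
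comparable steps of one layer are the same step.

To define crossing, fix a set of function symbols that contains the root of
every left-hand side of $\RR \cup \SS$, and call its members \emph{defined}.
Normally one takes the least such set. As in~\cite{AG00}, we abstract from
subterms whose root may be rewritten: $\capt(u)$ results from $u$ by
replacing each maximal proper subterm with a defined root by a fresh
variable.

\begin{defi}
A term $v$ is \emph{open} at a position $p$ if $v$ has a variable at a
position above $p$, or if $v|_p$ is non-ground and has a defined root.
Non-variable terms $u$ and $v$, renamed apart, \emph{interlock} if
\begin{itemize}
\item
$\capt(u)$ and $\capt(v)$ are unifiable, and
\item
there are parallel positions $p \in \PosF(u)$ and $q \in \PosF(v)$ such that
$v$ is open at $p$ and $u$ is open at $q$.
\end{itemize}
Two left-hand sides, not necessarily distinct, \emph{cross} if one of them
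interlocks with a non-variable subterm of the other.
\end{defi}

\begin{exa}
The left-hand sides $\m{f}(\m{a},y)$ and $\m{f}(x,\m{a})$ cross. The
left-hand side $\m{f}(\m{s}(x),\m{s}(y))$ crosses itself if $\m{s}$ is
defined, but not otherwise. A ground term is open nowhere, so a ground
left-hand side crosses nothing.
\end{exa}

We can now state the main result. For finite systems its hypotheses are
decidable.

\begin{thm}
\label{thm:main}
Left-linear TRSs $\RR$ and $\SS$ commute if $(\RR,\SS)$ is layer closed and
no left-hand side of $\RR$ crosses a left-hand side of $\SS$.
\end{thm}

Taking $\RR = \SS$ gives the following criterion.

\begin{cor}
\label{cor:confluence}
A left-linear TRS without crossing left-hand sides is confluent if each of
its critical pairs $(t,u)$ satisfies $t \pto u$ or $u \pto t$. For overlays
$t \pto \cdot \pfrom u$ suffices.
\end{cor}

A term is \emph{left-normal} if none of its variable positions is to the left
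of one of its function positions. A TRS is left-normal if all its left-hand
sides are~\cite{OD77,K80}.

\begin{cor}
\label{cor:normal}
A left-linear and left-normal TRS is confluent if each of its critical pairs
$(t,u)$ satisfies $t \pto u$ or $u \pto t$. In particular, each of (L1),
(L2), and (L3) implies its confluence.
\end{cor}
\begin{proof}
Subterms of left-normal terms are left-normal. So it is enough to show that
left-normal terms $u$ and $v$ do not interlock. Suppose that they do, with
positions $p$ and $q$. As $v$ is open at $p$, it has a variable position $w$
comparable with $p$. This position is not above the function position $q$. It
is not below $q$ either, because $q$ is parallel to $p$. Therefore $q$ is to
the left of $w$, and hence to the left of $p$. By symmetry $p$ is to the left
of $q$, a contradiction.
\end{proof}

Permuting the arguments of a function symbol throughout a TRS does not affect
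crossing. So the corollary also covers systems that become left-normal after
such permutations.

\begin{exa}[Continued from Example~\ref{ex:running}]
The TRS is left-normal and satisfies (L2). Hence it is confluent.
\end{exa}

\section{Simplifying Conversions}
\label{sec:moves}

From now on $\RR$ and $\SS$ are left-linear. By a \emph{conversion} we mean a
sequence of layers
\[
\Gamma\colon\; t_0 \lay t_1 \lay \cdots \lay t_n
\]
where $t_{i-1} \lay t_i$ is layer $i$. It is \emph{joinable} if
$t_0 \to_\SS^* \cdot \from_\RR^* t_n$. Reversing a conversion and exchanging
$\RR$ with $\SS$ turns forward steps into backward steps and vice versa. All
notions below respect this symmetry.

\begin{defi}
Let $\alpha$ be a step in layer $i$. If $\alpha$ is forward, its \emph{level}
is $i$ and the layer \emph{ahead} of it is layer $i-1$. If $\alpha$ is
backward, its level is $n+1-i$ and the layer ahead of it is layer $i+1$. The
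\emph{measure} $\mu(\Gamma)$ is the multiset to which each step contributes
as many copies of its level as its size.
\end{defi}

Note that only steps of level $1$ have no layer ahead. For any other step
$\alpha$, the redex lies in the term that its layer shares with the layer
ahead. Let $\alpha$ apply the rule $\ell \to r$ at $p$, and let $\beta$ be a
step at a position $p \cdot p'$ in the layer ahead of $\alpha$. If
$p' \in \PosF(\ell)$, we say that $\beta$ lies \emph{in the pattern} of
$\alpha$. Otherwise $p'$ is below the position of a unique variable $x$ of
$\ell$, and we say that $\beta$ lies \emph{in the variable} $x$ of $\alpha$.

\begin{defi}
\label{def:movable}
A step $\alpha$ is \emph{movable} if one of the following holds:
\begin{enumerate}
\item \label{mv:exit}
There is no layer ahead of $\alpha$.
\item \label{mv:merge}
A step opposite to $\alpha$ lies in the pattern of $\alpha$.
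\item \label{mv:advance}
No step of the layer ahead is strictly above $\alpha$ or lies in the pattern
of $\alpha$. Moreover, if any step lies in a variable of $\alpha$, then some
step opposite to $\alpha$ lies in a variable of $\alpha$.
\end{enumerate}
A conversion is \emph{blocked} if it contains a step but no movable step.
\end{defi}

The next lemma is the only place where closedness is used.

\begin{lem}
\label{lem:move}
Suppose that $(\RR,\SS)$ is layer closed. If
$\Gamma\colon t_0 \lay \cdots \lay t_n$ has a movable step, then there is a
conversion $\Gamma'\colon t_0' \lay \cdots \lay t_n'$ with
$t_0 \to_\SS^* t_0'$, $t_n \to_\RR^* t_n'$, and $\mu(\Gamma') < \mu(\Gamma)$.
\end{lem}
\begin{proof}
By symmetry we may assume that the movable step $\alpha$ is backward. Let it
apply $\ell \to r$ at $p$ in layer $i$, so that $t_{i-1}|_p = r\sigma$ and
$t_i|_p = \ell\sigma$. Its level is $N = n+1-i$. In each case we replace one
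subterm of $t_i$ to obtain $t_i'$, and keep all other terms. The steps of
layers $i$ and $i+1$ that are not mentioned are parallel to the replaced
subterm. They remain valid and keep their sizes and levels. We follow the
three cases of Definition~\ref{def:movable}.
\begin{enumerate}
\item
Here $i = n$. Put $t_n' = t_n[r\sigma]_p$ and delete $\alpha$. Then
$t_n \to_\RR t_n'$, and the measure decreases.

\item
A forward step $\beta$ of layer $i+1$, say at $q$, lies in the pattern of
$\alpha$. Its level is $i+1$. Let $s = t_i[t_{i+1}|_q]_q$.
Lemma~\ref{lem:cp} applies to the peak
$r\sigma \from_\RR \ell\sigma \to_\SS s|_p$, so closedness leaves two
possibilities.
\begin{itemize}
\item
There is a layer $r\sigma \lay s|_p$. Put $t_i' = s$, delete $\beta$, and
replace $\alpha$ by the steps of this layer, placed below $p$. The new
backward steps have level $N$. Their sizes are those of parallel subterms of
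$r\sigma$, so they add up to at most the size $|r\sigma|$ of $\alpha$. The
new forward steps have level $i$, which is smaller than the level of the
deleted step $\beta$.
\item
We have $q = p$ and $r\sigma \pto_\SS v \pfrom_\RR t_{i+1}|_p$ for some $v$.
Put $t_i' = t_i[v]_p$. Replace $\alpha$ by the forward steps of
$r\sigma \pto_\SS v$, and $\beta$ by the backward steps of
$v \pfrom_\RR t_{i+1}|_p$. The former have level $i$, smaller than that of
$\beta$. The latter have level $N-1$, smaller than that of $\alpha$.
\end{itemize}
In both cases the measure decreases.

\item
Every step of layer $i+1$ that is comparable with $\alpha$ lies in a variable
of $\alpha$.

Suppose first that such a step, say at $q$, lies in a variable that does not
occur in $r$. Put $t_i' = t_i[t_{i+1}|_q]_q$ and delete this step. Since
$\ell$ is linear, $t_i'|_p = \ell\sigma'$ for a substitution $\sigma'$ with
$r\sigma' = r\sigma$. So $\alpha$ remains a step of the same size, and the
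measure decreases.

Suppose now that there is no such step. By linearity of $\ell$ we have
$t_{i+1}|_p = \ell\tau$, where the steps of layer $i+1$ below $p$ form layers
$x\sigma \lay x\tau$ for $x \in \Var(\ell)$. Copying these steps once for
each occurrence of their variable in $r$ gives a layer $r\sigma \lay r\tau$.
Put $t_i' = t_i[r\tau]_p$. Below $p$ we replace layers $i$ and $i+1$ as
follows:
\[
r\sigma \from_\RR \ell\sigma \lay \ell\tau
\qquad\text{becomes}\qquad
r\sigma \lay r\tau \from_\RR \ell\tau
\]
Each forward copy has level $i$ and stems from a removed step of level $i+1$.
The backward copies have level $N$, and we claim that their total size is
strictly less than $|r\sigma|$. This is clear if there are none. Otherwise
condition~(\ref{mv:advance}) provides a forward step in a variable of
$\alpha$, and this step has at least one copy. The subterm of $r\sigma$ at
that copy is disjoint from the subterms at the backward copies, which proves
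the claim. Thus at least one copy of $N$ disappears from the measure. The new
root step has the smaller level $N-1$. Hence the measure decreases.
\qedhere
\end{enumerate}
\end{proof}

\section{Blocked Conversions}
\label{sec:blocked}

It remains to show that blocked conversions arise only from crossing
left-hand sides. For this we record why each step cannot move.

\begin{defi}
The \emph{waiting graph} of a conversion has the steps as its vertices. There
are two kinds of edges from a step $\alpha$ to a step $\beta$.
\begin{itemize}
\item
A \emph{straight edge}: $\beta$ belongs to the layer ahead of $\alpha$, has
the same direction as $\alpha$, and is comparable with $\alpha$.
\item
A \emph{turn via} a step $\gamma$: $\alpha$ is opposite to $\gamma$ and lies
in a variable of $\gamma$, while $\beta$ has the same direction as $\gamma$
and lies in the pattern of $\gamma$.
\end{itemize}
\end{defi}

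A straight edge between backward steps raises the layer number by one, and a
straight edge between forward steps lowers it by one. A turn joins two
opposite steps of one layer. Both are strictly below $\gamma$, and $\gamma$
belongs to the layer ahead of $\alpha$.

\begin{lem}
\label{lem:wait}
In the waiting graph of a blocked conversion every step has an outgoing edge.
\end{lem}
\begin{proof}
Let $\alpha$ be a step without an outgoing straight edge. We refer to the
conditions of Definition~\ref{def:movable}, all of which fail for every step.
By~(\ref{mv:exit}) there is a layer ahead of $\alpha$. All its steps
comparable with $\alpha$ are opposite to $\alpha$, and by~(\ref{mv:merge})
none lies in the pattern of $\alpha$. Hence~(\ref{mv:advance}) can fail only
because one of them, $\gamma$, is strictly above $\alpha$.

The layer ahead of $\gamma$ is that of $\alpha$. Since~(\ref{mv:merge}) fails
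for $\gamma$, the step $\alpha$ lies in a variable of $\gamma$. No step of
this layer is strictly above $\gamma$, for it would be strictly above
$\alpha$. As~(\ref{mv:advance}) fails for $\gamma$, some step $\beta$ lies in
the pattern of $\gamma$. By~(\ref{mv:merge}) it has the same direction as
$\gamma$. So there is a turn from $\alpha$ to $\beta$.
\end{proof}

\begin{lem}
\label{lem:cross}
If there is a blocked conversion, then a left-hand side of $\RR$ crosses a
left-hand side of $\SS$.
\end{lem}
\begin{proof}
Let $t_0 \lay \cdots \lay t_n$ be blocked. Its waiting graph is finite, so by
Lemma~\ref{lem:wait} it has a cycle. The layers visited by a cycle form an
interval. Choose a cycle $Z$ whose interval $I = \{j,\dots,k\}$ is as short
as possible, and which has the fewest edges among such cycles. By a
\emph{step of $I$} we mean any step in one of these layers, whether or not it
lies on $Z$. The proof has four parts.

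\smallskip
\noindent\emph{Part 1: two properties of $Z$.}
\begin{itemize}
\item[(a)]
No step is used by two turns of $Z$. Indeed, if $Z$ had turns from $\alpha_1$
to $\beta_1$ and from $\alpha_2$ to $\beta_2$ via the same step, there would
also be a turn from $\alpha_1$ to $\beta_2$. This would give a cycle within
$I$ that has fewer edges.
\item[(b)]
Each layer in $I$ contains a forward and a backward step of $Z$. If $j = k$,
this holds because $Z$ consists of turns. Otherwise $Z$ passes between any
two adjacent layers of $I$ in both directions. One passage joins backward
steps and the other joins forward steps.
\end{itemize}

\smallskip
\noindent\emph{Part 2: the two outermost turns.}
Let $o$ be the longest common prefix of the positions on $Z$. No step of $I$
is above $o$, because by~(b) it would be comparable with two different steps
of its own layer. So each step of $Z$ is below a child of $o$. At least two
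children occur, by the choice of $o$. Therefore at least two edges of $Z$
join steps below different children.

Such an edge is not straight. It is a turn via a step above $o$, and that
step is not a step of $I$. It must be a backward step of layer $j-1$ or a
forward step of layer $k+1$. Each of these layers has at most one step above
$o$. By~(a) there are thus exactly two such edges: one via a backward step
$\gamma$ of layer $j-1$, and one via a forward step $\delta$ of layer $k+1$.
Removing them from $Z$ leaves two paths, which run below different children
of $o$:
\begin{itemize}
\item
a path $P$ from a backward step in the pattern of $\gamma$ to a backward step
in a variable of $\delta$, and
\item
a path $Q$ from a forward step in the pattern of $\delta$ to a forward step
in a variable of $\gamma$.
\end{itemize}

Let $z \leqslant o$ be the longer of the positions of $\gamma$ and $\delta$.
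The first step of $P$ is below $z$ and lies in the pattern of $\gamma$. So
$z$ corresponds to a function position in the left-hand side of $\gamma$. Let
$u$ be the subterm of that left-hand side at this position. Define $v$ from
$Q$ and $\delta$ in the same way. Then $t_{j-1}|_z$ is an instance of $u$,
and $t_k|_z$ is an instance of $v$. One of $u$ and $v$ is a whole left-hand
side, so it suffices to show that they interlock.

\smallskip
\noindent\emph{Part 3: the open positions.}
Let $zp$ and $zq$ be the longest common prefixes of the positions on $P$ and
on $Q$, respectively. The positions $p$ and $q$ are parallel. The first steps
of the two paths show that $p \in \PosF(u)$ and $q \in \PosF(v)$. We prove
that $v$ is open at $p$. By symmetry $u$ is then open at $q$.

The path $P$ starts with a backward step in layer $j$ and ends in layer $k$.
It can enter a higher layer only at a backward step. Hence it contains a
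backward step in every layer of $I$.

We claim that some step of $P$ is located at $zp$. Otherwise all its steps
are strictly below $zp$, and two consecutive ones are below different
children of $zp$. The edge between them is a turn via a step $\eta$ above
$zp$. This is not a step of $I$, since every layer of $I$ has a step of $P$
strictly below $zp$. So $\eta$ belongs to layer $j-1$ or $k+1$. But $\gamma$
and $\delta$ are above $zp$ too, so $\eta$ is one of them. This
contradicts~(a).

Any step of $I$ above $zp$ is comparable with a backward step of $P$ in the
same layer, and hence equals it. It is therefore backward and located at
$zp$. By the claim such steps exist. The one in the highest layer has its
redex at $zp$ in the term to its right, and no later step of $I$ is above
$zp$. Thus $t_k(zp)$ is the root of a redex, which is a defined symbol.

The last step of $P$ is below $zp$ and lies in a variable of $\delta$. Hence
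$v$ has a variable position comparable with $p$. If this position is above
$p$, then $v$ is open at $p$. If it is strictly below $p$, then $v|_p$ is
non-ground and $v(p) = t_k(zp)$ is defined. So again $v$ is open at $p$.

\smallskip
\noindent\emph{Part 4: unifiability.}
The terms $\capt(u)$ and $\capt(v)$ are linear and renamed apart. It
therefore suffices to show $u(w) = v(w)$ for every function position $w$
common to both. This follows if no step of $I$ is above $zw$, since then
\[
u(w) = t_{j-1}(zw) = t_k(zw) = v(w)
\]
Assume to the contrary that some step of $I$ is above $zw$, and take the
shortest position of such a step. No step of $I$ is above $o$, so this
position has the form $zw'$ with $\epsilon < w' \leqslant w$. No step of $I$
is strictly above $zw'$. By the definition of $\capt$, neither $u(w')$ nor
$v(w')$ is defined.

Among the steps of $I$ at $zw'$, the one in the lowest layer is backward, for
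otherwise $u(w') = t_{j-1}(zw')$ would be the root of its redex.
Symmetrically, the one in the highest layer is forward. So at $zw'$ there are
a backward step $\beta$ in a layer $m$ and a forward step in a layer $m'$,
with $j \leqslant m < m' \leqslant k$. Let $X$ be the set of all steps below
$zw'$ in the layers strictly between $m$ and $m'$. We show that every edge
from a step $\alpha \in X \cup \{\beta\}$ ends in $X$. The layer ahead of
$\alpha$ is one of $m,\dots,m'$, so all its steps comparable with $\alpha$
are below $zw'$.
\begin{itemize}
\item
A straight edge from $\alpha$ thus ends below $zw'$. It could enter layer $m$
only at a forward step, and layer $m'$ only at a backward step. In both
layers the only step below $zw'$ has the other direction. So the edge ends in
$X$.
\item
A turn from $\alpha$ goes via a step that is below $zw'$ and strictly above
$\alpha$. In particular $\alpha \neq \beta$. The turn stays in its layer and
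below $zw'$, so it ends in $X$.
\end{itemize}
By Lemma~\ref{lem:wait} the set $X$ is non-empty and contains a cycle. This
cycle visits fewer layers than $Z$, a contradiction. Hence $u$ and $v$
interlock.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $\mu(\Gamma)$ that every conversion $\Gamma$ is
joinable. If $\Gamma$ has no step, its two ends are equal. Otherwise
Lemma~\ref{lem:cross} shows that $\Gamma$ has a movable step. Let $\Gamma'$
be the conversion given by Lemma~\ref{lem:move}. The induction hypothesis
yields
\[
t_0 \to_\SS^* t_0' \to_\SS^* \cdot \from_\RR^* t_n' \from_\RR^* t_n
\]
so $\Gamma$ is joinable. Every peak $\from_\RR^* \cdot \to_\SS^*$ is a
conversion with one step per layer. Hence $\RR$ and $\SS$ commute.
\end{proof}

Crossing left-hand sides can indeed block a conversion.

\begin{exa}
\label{ex:blocked}
Let $\RR = \SS$ consist of the four rules
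\begin{align*}
\m{f}(\m{a},y) & \to y
&
\m{f}(x,\m{a}) & \to x
&
\m{b} & \to \m{a}
&
\m{c} & \to \m{a}
\end{align*}
The conversion $\m{c} \from \m{f(a,c)} \lay \m{f(b,a)} \to \m{b}$ is blocked.
Its middle layer has a backward step at position $1$ and a forward step at
position $2$. Each lies in the pattern of one root step and in a variable of
the other. Now replace the last two rules by chains of $k$ rules leading from
$\m{b}$ and from $\m{c}$ to $\m{a}$. In the resulting blocked conversion the
two chains share $k$ layers. Resolving the overlay puts them one after the
other, where they occupy $2k$ layers. The system is weakly orthogonal and
hence confluent, so the example shows only a limit of our method.
\end{exa}

\section{A Compositional Criterion}
\label{sec:compositional}

Following Shintani and Hirokawa~\cite{SH24}, a criterion is called
\emph{compositional} if it derives confluence of a TRS from that of a
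subsystem. Theorem~\ref{thm:main} forbids crossing only between the two
systems it relates. Crossing rules may therefore be collected in a subsystem,
whose confluence is shown by any other method.

\begin{thm}
\label{thm:compositional}
Let $\RR$ be a left-linear TRS, let $\CC \subseteq \RR$ be confluent, and let
$\EE = \RR \setminus \CC$. Then $\RR$ is confluent if $(\EE,\EE)$ and
$(\CC,\EE)$ are layer closed and no left-hand side of $\EE$ crosses a
left-hand side of $\RR$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:main}, $\EE$ commutes with itself and with $\CC$. The
union of two commuting confluent relations is confluent by the Hindley--Rosen
lemma~\cite{R73}.
\end{proof}

With $\CC = \varnothing$ we recover Corollary~\ref{cor:confluence}.

\begin{exa}
Extend the TRS of Example~\ref{ex:running} by the rules
\begin{align*}
8\colon\;& \m{c} + y \to y
&
9\colon\;& x + \m{c} \to x
&
10\colon\;& \m{h(b + c)} \to \m{h(c + b)}
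\end{align*}
The left-hand sides of rules $8$ and $9$ cross, and no others do. The
subsystem $\CC = \{8,9\}$ is confluent by Theorem~\ref{thm:huet}. There are
two new critical peaks that involve $\EE$:
\begin{align*}
\m{h(b)} \from_\CC \m{h(b + c)} & \to_\EE \m{h(c + b)}
&
\m{h(c + c)} \from_\EE \m{h(b + c)} & \to_\EE \m{h(c + b)}
\end{align*}
The first is closed by a backward step with rule $8$, and the second by a
backward step with rule $3$. So the extended TRS is confluent by
Theorem~\ref{thm:compositional}.
\end{exa}

\section{Conclusion}
\label{sec:conclusion}

We proved that the direction of the closing step in Huet's theorem is
irrelevant for left-linear systems without crossing left-hand sides, both for
confluence and for commutation. In particular, L\'evy's three questions have
positive answers for left-normal systems. We end with related work and with
what remains open.

\paragraph*{Positions of closing steps.}
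The closest results are those of Oyamaguchi and Ohta~\cite{OO97,OO04}. They
allow arbitrary linear left-hand sides and restrict where closing steps
occur, whereas we do the reverse. Example~\ref{ex:running} shows that our
criterion is not an instance of their theorem recalled in
Section~\ref{sec:closed}. Conversely, Theorem~\ref{thm:main} subsumes neither
their results nor Theorem~\ref{thm:huet}, since these admit crossing.

\paragraph*{Closing subsystems.}
Critical-pair-closing systems~\cite{OH14,HNvOO19} and the compositional
criteria of~\cite{SH24} permit long closing conversions. In return they put
conditions on the closing rules, such as confluence, relative termination, or
a decrease of labels. Corollary~\ref{cor:confluence} has no such conditions,
but allows only one closing layer for inner overlaps. It would be useful to
combine the two approaches by allowing conversions of a confluent subsystem
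between layers.

\paragraph*{Proof orders.}
Transforming conversions under a multiset order is the method of proof
orderings~\cite{BD94}, which also underlies proofs of the decreasing diagram
technique~\cite{FvO13}. Weighting a step by the size of its contractum is due
to Oyamaguchi and Ohta~\cite{OO97}, and is used in~\cite{SH24} as well. What
we add are layers of mixed direction, the level of a step, and the analysis
of the waiting graph.

\paragraph*{Crossing left-hand sides.}
L\'evy's problem remains open for systems with crossing left-hand sides.
Lemma~\ref{lem:move} holds for all layer closed left-linear systems. Hence
any counterexample has a blocked conversion that is not joinable, and the
proof of Lemma~\ref{lem:cross} locates two crossing steps in it. As
Example~\ref{ex:blocked} indicates, resolving them can nearly double the
number of layers. We do not know whether this growth can repeat forever.

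\end{document}
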